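\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Tw}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\inte}{int}

\title[Automorphisms of braided Thompson groups]{On the automorphism groups of the braided Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The braided Thompson group $BV$ of Brin and Dehornoy and the asymptotic mapping class groups $\B_g$ of closed surfaces punctured along a Cantor set are extensions of the Thompson group $V$. We determine their automorphism groups. Every automorphism of $V$ lifts. Up to a reflection and inner automorphisms, two lifts differ by a product of periodic infinite multitwists. We find a presentation of the group of these multitwists from its action on a contractible complex of decompositions. We also prove that $\B_g$ is isomorphic to the group of half-twists $\Hh_g$, which answers a question of Aramayona and Funar.
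\end{abstract}

\maketitle

\textbf{2020 MSC classification: 57 K 20, 20 F 28, 20 F 36, 20 F 65, 37 B 10}

\section{Definitions and statements}

\subsection{Motivation}
Dyer and Grossman \cite{DG} proved that the only outer automorphism of a braid group is the reflection, and the same holds for mapping class groups of closed surfaces of genus at least three (see \cite{Iv97}). The Thompson groups behave differently. Brin \cite{Brin96} computed the automorphism groups of $F$ and $T$, and Bleak, Cameron, Maissel, Navas and Olukoya \cite{BCMNO} identified $\Out(V)$ with an infinite group of finite state transducers.

The braided Thompson groups combine the two families. The basic examples are the group $BV$ of Brin and Dehornoy \cite{Brin07,Deh}, the universal mapping class group $\B_0$ of Funar and Kapoudjian \cite{FK}, and its versions $\B_g$ and $\Hh_g$ of genus $g$, due to Aramayona and Funar \cite{AF}. The closest earlier work on their automorphisms is \cite{AF}. It is proved there that the automorphisms of $\B_g$ and $\Hh_g$ are induced by homeomorphisms, and that an infinite product of twists has infinite order in $\Out(\B_g)$. That paper also asks whether $\B_g$ and $\Hh_g$ are isomorphic. To our knowledge, neither the image nor the kernel of $\Out(\B_g)\to\Out(V)$ has been determined. The group $BV$ contains no Dehn twist. Its normal subgroups are studied in \cite{Zar} and the Hopf property in \cite{Zhao}, but we know of no description of its automorphisms.

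We solve these problems with the method that Funar and Nguyen \cite{FN} used for the asymptotic pants complex. They apply a rigidity theorem of finite type on each member of a compact exhaustion. They control the link of a decomposition by twists supported in its pieces, and they obtain new automorphisms by multiplying infinitely many of these twists. Most such products do not normalize $\B_0$, since the twists have to be chosen periodically. We therefore replace their complex by a complex of periodic decompositions, and compare it with a symbolic complex modelled on Wagoner's complex of Markov partitions \cite{Wag}.

In particular, all automorphisms of $V$ turn out to be induced by self-similar homeomorphisms of the plane. This is analogous to the theorem of Blanchard, Devaney and Keen \cite{BDK}, which realizes the automorphisms of one-sided shifts by monodromies of polynomials.

\subsection{The surfaces}
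Identify $\R^2$ with the complex plane and set
\[ D=\{|z|\le 3/2\},\qquad L_0(z)=\frac{z-2}{3},\qquad L_1(z)=\frac{z+2}{3}.\]
For a binary word $w=i_1\cdots i_n$ of length $|w|=n$, put $L_w=L_{i_1}\circ\cdots\circ L_{i_n}$ and $D_w=L_w(D)$. The Cantor set $C=\bigcap_n\bigcup_{|w|=n}D_w$ lies on the real axis. We identify it with the set of infinite binary sequences and denote the shift by $\sigma$. The pair of pants $D-\inte(D_0\cup D_1)$ is denoted by $Z$.

The letter $S$ stands for $D$, for $\R^2$, or for a closed oriented surface $S_g$ of genus $g\geq0$ containing a copy of $D$. Let $\Mod(S)$ be the group of isotopy classes of homeomorphisms of the pair $(S,C)$. These may reverse the orientation, except when $S=D$, where $\partial D$ is fixed pointwise. The homeomorphisms equal to the identity near $C$ define a normal subgroup $\Mod_c(S)$. A class is {\em pure} if it preserves the orientation and fixes $C$ pointwise. We write $\Pi$ for the pure subgroup of $\Mod(D)$, and $\Pi_c=\Mod_c(D)$.

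By gluing copies of one hyperbolic pair of pants with equal cuffs, we give $D-C$ a hyperbolic metric for which $L_0$ and $L_1$ are isometric embeddings. A {\em curve} is a simple closed geodesic, possibly $\partial D$. A {\em disc} is the closed disc in $D$ bounded by a curve $c$. Its intersection with $C$ is the {\em trace} $U_c$. Two curves which do not cross and have the same trace are equal. Mapping classes act on curves by straightening, and $T_c$ is the Dehn twist along $c$. The {\em depth} of a curve, or of a nonempty clopen subset of $C$, is the greatest $|w|$ such that it lies in $D_w$.

\subsection{The groups $\B_g$, $\Hh_g$ and $BV$}

\begin{definition}
The germ of $L_uL_v^{-1}$ at a point of $C\cap D_v$ is called {\em rigid}, and the germs of $L_u\circ(\pm{\rm id})\circ L_v^{-1}$ are called {\em quasi-rigid}. The group $\B(S)\subset\Mod(S)$ consists of the classes of homeomorphisms whose germs along $C$ are all rigid. We put $\B_g=\B(S_g)$, and define $\Hh_g$ in the same way with quasi-rigid germs.
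\end{definition}

These are the groups of \cite{AF}, with seams on the real axis (see also \cite{ABFPW}). The group $\Hh_0$ is the orientation preserving subgroup of the group $\B^{1/2}$ of \cite{FN}. Rigid germs form a groupoid, generated by the germs of $L_0$ and $L_1$. The Thompson group $V$ consists of the homeomorphisms of $C$ which are locally of the form $L_uL_v^{-1}$, and restriction to $C$ gives an exact sequence
\[1\to\Mod_c(S)\to\B(S)\to V\to1.\]

Let $f$ be an orientation preserving homeomorphism of $(\R^2,C)$. The function $(f(x)-f(y))/(x-y)$ has a continuous argument $2\pi\theta_f(x,y)$ on the space of pairs of distinct points. The function $\theta_f$ is symmetric and defined up to an additive integer. When $f$ is the identity outside $D$, we normalize it to vanish on pairs outside $D$. We have
\begin{equation}\label{cocycle}
\theta_{ff'}(x,y)=\theta_f(f'x,f'y)+\theta_{f'}(x,y),
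\end{equation}
exactly in the normalized case and up to a constant in general. On pairs of points of $C$, the function $\theta_f$ has values in $\frac12\Z$ and depends only on the class of $f$. We choose the direction of twists so that $\theta_{T_c}$ is $1$ on pairs in $U_c$, and $0$ on the other pairs in $C$.

If $f\in\B(\R^2)$, then $\theta_f$ is a constant integer on the pairs close to a given point of $C$. This defines the {\em framing} $\fr(f)$, an element of the group $C(C,\Z)$ of continuous integer functions, with the same ambiguity as $\theta_f$.

\begin{definition}
The {\em braided Thompson group} $BV$ is the subgroup of $\B(\R^2)$ of elements with constant framing.
\end{definition}

This agrees with the usual definition. Indeed, $\B(D)$ is the oriented ribbon Thompson group (\cite{SW}, Theorem 3.24), and $\fr$ counts the turns of the ribbons. The group of \cite{Brin07,Deh} is given by $\fr=0$. Finally $\B(\R^2)=\B(D)/\langle T_{\partial D}\rangle$ and $\fr(T_{\partial D})=1$.

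\subsection{The group of periodic twists}
A {\em multicurve} is a set of pairwise disjoint curves with finitely many members of each depth.

\begin{definition}
A multicurve $M$ is {\em periodic} if it differs from $L_0M\cup L_1M$ by a finite set. We identify periodic multicurves which differ by a finite set. The {\em periodic twist} $\tau_M$ is the class of $\prod_{c\in M}T_c$ in $\Pi/\Pi_c$, and $\Tw$ is the group generated by all periodic twists.
\end{definition}

A curve $c$ is {\em wandering} if the set $[c]$ of all its translates $L_wc$ is a multicurve. We then write $\tau_c=\tau_{[c]}$. For large $m$, a periodic multicurve is, up to a finite set, the disjoint union of the $[c]$ over its curves of depth $m$. Hence the $\tau_c$ generate $\Tw$. A compact sub-surface bounded by curves is {\em wandering} if its translates have disjoint interiors.

\subsection{The main results}

\begin{theorem}\label{mainB}
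The action on $C$ and on the orientation gives an exact sequence
\[1\to\Tw\to\Out(\B_g)\to\Out(V)\times\Z/2\Z\to1,\]
which is independent of $g\ge0$ and does not split. The group $\Tw$ is presented by the generators $\tau_M$ and the following relations:
\begin{enumerate}
\item[(R1)] $\tau_{M\cup M'}=\tau_M\tau_{M'}$, if $M\cup M'$ is a multicurve and $M\cap M'=\emptyset$;
\item[(R2)] $\tau_M\tau_{M'}\tau_M^{-1}=\tau_{\tau_M(M')}$;
\item[(R3)] $\tau_a\tau_b\tau_c=\tau_{d_1}\tau_{d_2}\tau_{d_3}\tau_{d_4}$, for each lantern relation $T_aT_bT_c=T_{d_1}T_{d_2}T_{d_3}T_{d_4}$ in a wandering four-holed sphere.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mainBV}
Every automorphism of $BV$ is the conjugation by a unique element of $\Mod(\R^2)$, and there is a non-split exact sequence
\[1\to\Tw_0\to\Out(BV)\to\Out(V)\times\Z/2\Z\to1.\]
Here $\Tw_0$ is the kernel of the homomorphism
\[\rot:\Tw\to C(C,\Z)/\{u-u\circ\sigma\;;\;u\in C(C,\Z)\}\]
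which sends $\tau_c$ to the characteristic function of $U_c$. The group $\Tw_0$ contains every pure braid group.
\end{theorem}

\begin{theorem}\label{mainH}
For every $g\ge0$, the groups $\B_g$ and $\Hh_g$ are conjugate in $\Mod(S_g)$.
\end{theorem}

Thus Theorem \ref{mainB} also computes $\Out(\Hh_g)$. By \cite{FNe}, $\Hh_g$ is the smooth mapping class group of $(S_g,C)$.

In section \ref{prelim} we describe the pure classes normalizing $\B(S)$ by a fixed point equation, whose solutions form a group $K$. We also prove Theorem \ref{mainH} there. In section \ref{complex} we let $K$ act on a contractible complex, and we identify the quotient by studying links.

This has two consequences, derived in section \ref{automorphisms}: the group $K$ equals $\Tw$ and has the stated presentation, and every automorphism of $V$ lifts. In section \ref{compact} we use an exhaustion by compact sub-surfaces to show that automorphisms of $BV$ are geometric, and we complete the proofs.

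\section{Preliminaries}\label{prelim}

\subsubsection*{Known results}
Besides standard facts from \cite{FM}, we will use the following theorems.
\begin{enumerate}
\item[(A)] $\Aut(V)$ is the normalizer of $V$ in the homeomorphism group of $C$ (Rubin \cite{Rubin}; see \cite{BCMNO}).
\item[(B)] $\Aut(\B_g)$ is the normalizer of $\B_g$ in $\Mod(S_g)$ (Aramayona and Funar \cite{AF}).
\item[(C)] The mapping class group of a holed sphere, with boundary fixed pointwise, is presented by all Dehn twists, the commutation relations for disjoint curves and the lantern relations (Luo \cite{Luo}, after Gervais \cite{Ger}).
\item[(D)] Let $G$ act on a simply connected simplicial complex $X$, so that the stabilizer of each simplex fixes it pointwise and $X/G$ is $2$-connected. Then $G$ is the quotient of the free product of the vertex stabilizers $G_x$ by two families of relations. The {\em edge relations} identify the two copies of $G_x\cap G_y$ when $x,y$ are adjacent. The {\em conjugation relations} identify the word $aba^{-1}$, for $a\in G_x$ and $b\in G_y$, with the corresponding element of $G_{ay}$ (Putman \cite{Put}).
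\end{enumerate}

\subsection{Mapping classes at infinity}
We write $f\equiv f'$ if $f^{-1}f'\in\Mod_c(S)$.

\begin{lemma}\label{infinity}
\begin{enumerate}
\item We have $f\equiv f'$ if and only if $f$ and $f'$ agree on all curves of large enough depth.
\item A product $\prod_{c\in M}T_c^{n_c}$ along a multicurve lies in $\Pi_c$ only if almost all $n_c$ vanish.
\item The inclusion $D\subset S$ identifies $\Pi/\Pi_c$ with the group of pure classes of $S$ modulo $\Mod_c(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A class fixing all curves of depth at least $m\geq 2$ preserves each $D_w$ with $|w|=m$. By the Alexander method \cite{HMV2}, it is a power of the boundary twist there. This gives (1). If $n_c\ne0$, the product in (2) moves every curve crossing $c$. Some such curve has depth at least that of $c$ minus one, so (2) follows.

Let $f$ be pure. Choose $n$ such that the discs $D_w$, $|w|=n$, lie in the interiors of both $D$ and $f(D)$. By the classification of surfaces, the restriction of $f$ to $S-\inte D$ extends to a homeomorphism which is the identity on these discs. Hence the map in (3) is onto. If $f\in\Pi$ and $c$ is deep enough, then $c$ and $f(c)$ lie in the same incompressible sub-surface $D_i-C$. They are therefore isotopic in $S-C$ only if they are equal, and injectivity follows from (1).
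\end{proof}

\subsection{The group $K$}
For $f\in\Pi$, let $s(f)$ be the class equal to $L_ifL_i^{-1}$ on $D_i$, for $i=0,1$, and to the identity on $Z$. Then $s$ is an endomorphism of $\Pi$ preserving $\Pi_c$. We set
\[K=\{f\in\Pi\;;\;f\equiv s(f)\}/\Pi_c.\]
By Lemma \ref{infinity}, the condition $f\equiv s(f)$ means that
\begin{equation}\label{commute}
f(L_ic)=L_if(c)\quad\text{for $i=0,1$ and all curves $c$ of large enough depth.}
\end{equation}
So $K$ acts on periodic multicurves. It clearly contains $\Tw$.

\begin{lemma}\label{pure}
An element $f\in\Pi$ normalizes $\B(S)$ if and only if $f\equiv s(f)$.
\end{lemma}

\begin{proof}
The pure elements of $\B(S)$ form $\Mod_c(S)$. Hence $f$ normalizes $\B(S)$ if and only if $fb\equiv bf$ for all $b\in\B(S)$. Note that $f$ sends curves close to a point of $C$ to curves close to the same point. Taking for $b$ an element equal to $L_i$ on $D_j$, for all $i,j$, we obtain (\ref{commute}). Conversely, (\ref{commute}) implies that $f$ commutes with each $L_uL_v^{-1}$ on deep curves of $D_v$, so that $fb\equiv bf$.
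\end{proof}

\subsection{The normalizer of $BV$}
We call an orientation preserving $f\in\Mod(\R^2)$ {\em balanced} if, for every $v\in V$, we have $\theta_f(vx,vy)=\theta_f(x,y)$ for all sufficiently close $x,y\in C$.

\begin{lemma}\label{balanced}
An orientation preserving class normalizes $BV$ if and only if it normalizes $\B(\R^2)$ and is balanced.
\end{lemma}

\begin{proof}
A class normalizing $BV$ normalizes $\B(\R^2)=BV\cdot\Mod_c(\R^2)$. So let $f$ normalize $\B(\R^2)$. Take $b\in\B(\R^2)$, and let $v\in V$ be the image of $b'=f^{-1}bf$. Applying (\ref{cocycle}) to $fb'=bf$ gives
\[\theta_f(vx,vy)-\theta_f(x,y)=\theta_b(fx,fy)-\theta_{b'}(x,y)+\text{constant}.\]
If $f$ is balanced, then $\fr(b)$ is constant exactly when $\fr(b')$ is. Conversely, if $f$ normalizes $BV$, the left hand side is constant near the diagonal for every $v$. This constant defines a homomorphism $V\to\Z$, which is zero since $V$ is simple and non-abelian.
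\end{proof}

\subsection{The half-twists}

\begin{proof}[Proof of Theorem \ref{mainH}]
Let $\rho(z)=-z$, $L'_0=L_0$ and $L'_1=L_1\rho=\rho L_0$. Define $L'_w$ by composition as before. The germs of the maps $L'_u(L'_v)^{-1}$ along $C$ form a groupoid of quasi-rigid germs. It contains $\rho$, which equals $L'_1L_0^{-1}$ on $D_0$ and its inverse on $D_1$. So it also contains $L_1$, and hence all quasi-rigid germs.

Let $e$ be a homeomorphism of $Z$, supported in a collar of $\partial D_1$, which rotates $\partial D_1$ by the angle $\pi$. Define $f=L'_weL_w^{-1}$ on $L_wZ$, and let $f$ be the identity outside $D$. These definitions agree on common boundaries, since $eL_i=L'_i$ and $e={\rm id}$ on $\partial D$. For each $n$, the discs $L'_wD$ with $|w|=n$ are the discs $D_w$ in another order. Thus $f$ extends to a homeomorphism of $(S_g,C)$. We have $fL_i=L'_if$ on $D$, and therefore $f\B_gf^{-1}=\Hh_g$.
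\end{proof}

The map $f$ is an infinite product of half-twists in the sense of \cite{FN}. The conjugacy of the two groups induced on $C$ is due to Bleak, Donoven and Jonu\v{s}as \cite{BDJ}.

\section{The complex of periodic decompositions}\label{complex}

\subsection{Systems of discs}
A {\em system} is a finite set of pairwise disjoint discs covering $C$. We write $\U\le\V$ if each disc of $\U$ lies in a disc of $\V$, and we put $s\U=L_0\U\cup L_1\U$. The standard systems are $\E_n=s^n\{D\}$. For every $\U$ we have $s^n\U\le\E_n$, and $\E_n\le\U$ for large $n$.

Two systems have a greatest lower bound $\U\wedge\V$. Indeed, the components of the intersection of a disc of $\U$ with a disc of $\V$ are topological discs. Keep those which meet $C$ and straighten their boundaries. Straightening preserves disjointness and inclusion, so the result is a system below $\U$ and $\V$. It lies above every other such system, since a disc is connected. By construction, $s(\U\wedge\V)=s\U\wedge s\V$.

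\begin{definition}
A {\em periodic decomposition} is a sequence of systems $x=(\U_j)$, defined for all large integers $j$, such that $\U_{j+1}=s\U_j\le\U_j$. Two sequences which are eventually equal are identified.
\end{definition}

We define $x\le y$, $x\wedge y$ and $sx$ term by term, for large $j$. The map $s$ shifts the indices, so it is an automorphism of this semilattice. We have $sx\le x$, and for all $x,y$ we have $s^nx\le y$ when $n$ is large.

\begin{definition}
The simplicial complex $X$ has the periodic decompositions as vertices. Its simplices are the chains
\[x_0>x_1>\cdots>x_p\quad\text{with}\quad x_p\ge sx_0.\]
The complex $\overline X$ is defined in the same way, with systems replaced by finite partitions of $C$ into nonempty clopen sets.
\end{definition}

Taking traces gives an order preserving simplicial map $\pi:X\to\overline X$ which commutes with $s$. Comparable systems with the same traces are equal, so $\pi$ is injective on each simplex. By (\ref{commute}), the group $K$ acts on $X$, preserving the order and the fibers of $\pi$ and commuting with $s$. In particular, the stabilizer of a simplex fixes it pointwise.

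The contraction in the next lemma follows \cite{Wag}.

\begin{lemma}\label{contractible}
The complexes $X$ and $\overline X$ are contractible.
\end{lemma}

\begin{proof}
The same proof works for both. Fix a vertex $e$, and set $q_k(x)=x\wedge s^ke$ for $k\in\Z$. For a simplex $x_0>\cdots>x_p$ and $0\le i\le p$ we have
\[q_k(x_0)\ge\cdots\ge q_k(x_i)\ge q_{k+1}(x_i)\ge\cdots\ge q_{k+1}(x_p)\ge sx_0\wedge s^{k+1}e=sq_k(x_0).\]
Thus the maps $q_k$ are simplicial, and the usual triangulation of prisms gives a homotopy from $q_k$ to $q_{k+1}$. On a finite sub-complex, $q_k$ is the inclusion for $k\ll0$ and is constant for $k\gg0$. Hence all homotopy groups vanish.
\end{proof}

\subsection{The link of a decomposition}\label{link}
Let $x=(\U_j)$ be a vertex. Its {\em layer} $Y_j$ is the union of the discs of $\U_j$, minus the interiors of the discs of $\U_{j+1}$. The components of $Y_j$ are holed spheres and circles, and $Y_{j+1}=L_0Y_j\cup L_1Y_j$. Curves in different layers do not cross, and all curves and sub-surfaces of a layer are wandering.

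Let $G_j\subset\Pi_c$ be generated by the twists along the curves in $Y_j$. This is the product of the mapping class groups of the holed spheres, with one factor $\Z$ for each circle. For $a\in G_j$ we form the infinite product
\[\widehat a=a\,s(a)\,s^2(a)\cdots\in\Pi.\]
Since $\widehat a=a\,s(\widehat a)$, we obtain a homomorphism $G_j\to K$ sending $T_c$ to $\tau_c$. Its image fixes $x$, and the elements $a\in G_j$ and $s(a)\in G_{j+1}$ have the same image. For a curve $c\subset Y_j$ we have $\widehat a(L_wc)=L_wa(c)$. Therefore an element of the kernel fixes every curve in $Y_j$, and so it is a product of twists along boundaries of discs of $\U_j$ and $\U_{j+1}$.

\begin{lemma}\label{star}
Every simplex of $\overline X$ containing $\pi(x)$ lifts to a simplex containing $x$. The stabilizer $K_x$ acts transitively on these lifts.
\end{lemma}

\begin{proof}
In a simplex containing $x$, replace each vertex $y>x$ by $sy$. This gives a chain between $sx$ and $x$, possibly with a repetition. The operation can be undone, and it commutes with $\pi$ and with $K_x$. It is therefore enough to lift a chain between $s\pi(x)$ and $\pi(x)$ to a chain between $sx$ and $x$, uniquely up to $K_x$.

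For large $j$, the given chain is a chain of partitions between the traces of $\U_{j+1}$ and of $\U_j$. In each holed sphere of $Y_j$ it specifies a family of sets of holes, any two of which are nested or disjoint. We can surround these sets by curves which do not cross. This yields a chain of systems $\V$ with $s\U_j\le\V\le\U_j$. Each satisfies $s\V\le s\U_j\le\V$, so it is the $j$-th term of a periodic decomposition. This proves existence.

Two lifts can be represented in one layer $Y_j$. By the change of coordinates principle, some $a\in G_j$ carries the first family of curves to the second. Then $\widehat a$ carries the first lift to the second.
\end{proof}

\begin{proposition}\label{quotient}
The map $\pi$ induces an isomorphism $X/K\to\overline X$. In particular $\pi$ is onto.
\end{proposition}

\begin{proof}
The cells of $X/K$ are the orbits of simplices, and each maps isomorphically onto a simplex of $\overline X$. By Lemma \ref{star}, the cells containing a given vertex of $X/K$ correspond bijectively to the simplices containing its image. Hence $X/K\to\overline X$ is a covering. By Lemma \ref{contractible}, $X/K$ is connected and $\overline X$ is simply connected.
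\end{proof}

\subsection{Stabilizers}
Let $\alpha$ be a simplex of $X$. The boundaries of the discs occurring in its vertices, at large indices, form a periodic multicurve $M_\alpha$. A periodic multicurve is {\em compatible} with $\alpha$ if almost all of its curves cross no curve of $M_\alpha$.

\begin{lemma}\label{stabilizer}
The stabilizer of $\alpha$ in $K$ is generated by the twists $\tau_M$, with $M$ compatible with $\alpha$. For a vertex $x$, it is the increasing union of the images of the groups $G_j$.
\end{lemma}

\begin{proof}
These twists fix $\alpha$. Conversely, let $f$ represent an element of the stabilizer, and let $x=(\U_j)$ be the greatest vertex of $\alpha$. Take $j$ so large that, inside the discs of $\U_j$, the class $f$ fixes every curve of $M_\alpha$ and satisfies (\ref{commute}).

Cut $Y_j$ along $M_\alpha$. Then $f$ induces a pure mapping class on each piece. So there is a product $a$ of twists along curves in these pieces which acts as $f$ on all their curves. By (\ref{commute}), the class $\widehat a^{-1}f$ fixes every curve in every translate of a piece. It follows that
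\[\widehat a^{-1}f\equiv\prod_{c\in M_\alpha}T_c^{n_c}.\]
This element belongs to $K$, so Lemma \ref{infinity}(2) gives $n_{L_ic}=n_c$ for almost all $c$. For large $m$ it is therefore the product of the $\tau_c^{n_c}$, over the curves of $M_\alpha$ of depth $m$. This proves the first claim.

A multicurve compatible with $x$ is, up to a finite set, a finite disjoint union of sets $[c]$ with each $c$ in a layer. The second claim follows.
\end{proof}

\begin{lemma}\label{compatible}
Every periodic multicurve $M$ is compatible with some vertex.
\end{lemma}

\begin{proof}
Let $|w|=j$. The finitely many curves of $M$ of depth less than $j$ meet $D_w$ in disjoint arcs, which cut it into topological discs. Straighten those which meet $C$, and let $\U_j$ be the system obtained as $w$ varies. A curve of $M$ of depth at least $j$ lies in one of these topological discs. Hence no curve of $M$ crosses the boundary of a disc of $\U_j$. Clearly $\U_{j+1}\le\U_j$.

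For large $j$, the finitely many curves by which $M$ and $L_0M\cup L_1M$ differ miss the discs of $\E_{j+1}$. The arcs in $D_{iw}$ are then the images under $L_i$ of the arcs in $D_w$, so $\U_{j+1}=s\U_j$.
\end{proof}

\section{The normalizer of $\B(S)$}\label{automorphisms}

\subsection{Structure of $K$}

\begin{proposition}\label{presentation}
We have $K=\Tw$, and {\rm (R1)--(R3)} is a presentation of this group.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the group with generators $t_M$ and relations (R1)--(R3). These relations hold among the $\tau_M$, so there is a homomorphism $\Gamma\to K$. We construct its inverse.

Fix a vertex $x$. By (R1), the elements $t_M$ for periodic subsets $M$ of one multicurve commute with each other. Together with (R3) and (C), this shows that $T_c\mapsto t_{[c]}$ defines a homomorphism $G_j\to\Gamma$. By (R1) we have $t_{[c]}=t_{[L_0c]}t_{[L_1c]}$, so these homomorphisms are compatible with $s:G_j\to G_{j+1}$.

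Let $a$ lie in the kernel of $G_j\to K$. By section \ref{link}, its image in $\Gamma$ is a product of powers of elements $t_{[c]}$, with $[c]\subset M_x$. These sets $[c]$ generate a finite Boolean algebra of periodic multicurves. Using (R1), we rewrite the product as $\prod_it_{M_i}^{e_i}$, where the $M_i$ are its infinite atoms. Lemma \ref{infinity}(2) shows that all $e_i$ vanish, so $a$ has trivial image in $\Gamma$.

By Lemma \ref{stabilizer} we thus obtain a homomorphism $\psi_x:K_x\to\Gamma$, with
\[\psi_x(\tau_M)=t_M\quad\text{for all $M$ compatible with $x$.}\]
The same lemma shows that $\psi_x$ and $\psi_y$ agree on the stabilizer of an edge $\{x,y\}$. For $k\in K_x$, relation (R2) gives $\psi_x(k)t_M\psi_x(k)^{-1}=t_{kM}$ for every $M$. Hence the $\psi_x$ respect the edge relations and the conjugation relations.

Lemma \ref{contractible} and Proposition \ref{quotient} allow us to apply (D). The $\psi_x$ therefore extend to a homomorphism $\psi:K\to\Gamma$, which is a section of $\Gamma\to K$. By Lemma \ref{compatible}, its image contains every $t_M$. So $\psi$ is an isomorphism.
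\end{proof}

\subsection{Lifting the automorphisms of $V$}

\begin{proposition}\label{lift}
Let $h$ be a homeomorphism of $C$ normalizing $V$. Then $h$ is induced by a balanced element of $\Mod(D)$ which normalizes $\B(S)$ for every $S$.
\end{proposition}

\begin{proof}
{\em A periodic family of clopen sets.} Put $A_w=h(L_wC)$. Any two of these sets are nested or disjoint. Each germ of $L_i$ on $C$ is the germ of an element of $V$, so the same holds for $h^{-1}L_ih$. By compactness there is $n$ such that, for $|w|\ge n$,
\[L_ihL_w=hL_{i*w}\quad\text{on $C$}\]
for some word $i*w$. We have $L_iA_w=A_{i*w}$ and $i*(wu)=(i*w)u$. The sets $A_{i*w}$, for $i=0,1$ and $|w|=n$, partition $C$. Hence almost every word has the form $i*w$, for a unique pair $(i,w)$.

Let $W_j$ be the set of words $w$ such that $A_w$ has depth at least $j$. It is cofinite and closed under extension of words. For large $j$, the map $(i,w)\mapsto i*w$ is a bijection $\{0,1\}\times W_j\to W_{j+1}$. The maximal sets $A_w$ with $w\in W_j$ form a partition $Q_j$, and $Q_{j+1}=sQ_j\le Q_j$. Thus $(Q_j)$ is a vertex of $\overline X$.

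\smallskip
{\em A periodic pants decomposition.} By Proposition \ref{quotient}, this vertex lifts to a vertex $(\U_j)$ of $X$. Fix a large $m$ and write $W=W_m$. Each of the finitely many sets $A_w$ of depth $m$ lies in a member of $Q_m$ and is a union of members of $Q_{m+1}$. We can therefore realize these sets as traces of pairwise disjoint curves in the layer $Y_m$.

Translate these curves by all the $L_u$. We obtain discs $\Delta_w$, $w\in W$, with disjoint boundaries and traces $A_w$, such that $L_i\Delta_w=\Delta_{i*w}$. Their Euclidean diameters tend to zero. Let $Z_w$ be the pair of pants $\Delta_w-\inte(\Delta_{w0}\cup\Delta_{w1})$.

\smallskip
{\em The lift.} Choose orientation preserving homeomorphisms $\gamma_w:\partial D\to\partial\Delta_w$ for $w\in W_m-W_{m+1}$, and extend the choice to $W$ by $\gamma_{i*w}=L_i\gamma_w$. Next, for $w\in W_m-W_{m+1}$, choose homeomorphisms $\mu_w:Z\to Z_w$ such that
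\[\mu_w=\gamma_w,\qquad\mu_wL_0=\gamma_{w0},\qquad\mu_wL_1=\gamma_{w1}\qquad\text{on $\partial D$}.\]
Extend this choice by $\mu_{i*w}=L_i\mu_w$. The three conditions then hold for all $w\in W$.

Define $f=\mu_wL_w^{-1}$ on $L_wZ$, for $w\in W$, and $f=h$ on $C$. Extend $f$ over the remaining compact holed sphere so that it fixes $\partial D$ pointwise. This is a homeomorphism of $D$, and
\begin{equation}\label{selfsimilar}
L_ifL_w=fL_{i*w}\quad\text{on $D$, for all $w\in W$.}
\end{equation}
So the germs of $f^{-1}L_if$ along $C$ are rigid, and $f^{-1}\B(S)f\subset\B(S)$. The smaller group contains $\Mod_c(S)$ and maps onto $V$, hence equality holds.

\smallskip
{\em Balancing the lift.} The points $\pm1$ belong to $C$. Let $n_w$ be the integer part of $\theta_f(L_w(-1),L_w(1))$. Put $e_\emptyset=-n_\emptyset$, and $e_{wi}=n_w-n_{wi}$ for $i=0,1$. Represent $T_{\partial D}$ by a homeomorphism $T$ supported in a collar in $Z$, and set
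\[f'=f\cdot\prod_w(L_wTL_w^{-1})^{e_w}.\]
The disc $D_u$ contains both points $L_w(\pm1)$ exactly when $u$ is a prefix of $w$. By (\ref{cocycle}), we get
\begin{equation}\label{range}
0\le\theta_{f'}(L_w(-1),L_w(1))<1\quad\text{for all $w$.}
\end{equation}

For $w\in W$, equation (\ref{selfsimilar}) shows that $\theta_f(L_wx,L_wy)-\theta_f(L_{i*w}x,L_{i*w}y)$ is an integer independent of $x,y\in D$. Hence $e_{wu}=e_{(i*w)u}$ for every nonempty word $u$. It follows that $f'$ satisfies (\ref{selfsimilar}) for all long words, so it too normalizes $\B(S)$. For $f'$, the integer just considered vanishes by (\ref{range}). Thus $\theta_{f'}$ is invariant near the diagonal under the germs of $h^{-1}L_ih$. These generate the groupoid of germs of $V$, so $f'$ is balanced.
\end{proof}

\section{Compact sub-surfaces}\label{compact}

It remains to prove the analogue of (B) for $BV$. In sections \ref{induced} and \ref{extension} we work in $\R^2-C$. Let $P=BV\cap\Mod_c(\R^2)$ be the kernel of $BV\to V$. Zaremsky \cite{Zar} proved that $P$ contains every proper normal subgroup of $BV$. Hence $P$ is characteristic.

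For a holed sphere $Y$ bounded by $k\geq 3$ curves, let $\PMod(Y)$ be the pure mapping class group of its interior, a sphere with $k$ punctures. We recall some facts from \cite{FM,Iv92}.
\begin{itemize}
\item $\PMod(Y)$ is torsion-free and has trivial center. Its abelianization has rank $k(k-3)/2$, and its pseudo-Anosov elements have cyclic centralizers.
\item A subgroup fixing no essential curve is either cyclic or contains two independent pseudo-Anosov elements. In the second case its centralizer is trivial.
\item For $k\ge5$, the commutator subgroup $\PMod(Y)'$ contains pseudo-Anosov elements and has trivial centralizer in the extended mapping class group.
\end{itemize}
Moreover, for $k\ge5$ every automorphism of $\PMod(Y)$ is induced by a homeomorphism, by a theorem of Korkmaz \cite{Kor}.

Let $P(Y)$ be the group of elements of $P$ supported in $Y$. The framing of a twist in $Y$ can be cancelled by twists along the inner boundary curves. So $P(Y)\to\PMod(Y)$ is onto, with central kernel. The group of all classes supported in $Y$ is the direct product of $\PMod(Y)$ and the boundary twists, so this map identifies $P(Y)'$ with $\PMod(Y)'$.

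\subsection{The induced isomorphisms}\label{induced}
For $n\ge2$, put $\Sigma_n=D-\bigcup_{|w|=n}\inte D_w$ and $P_n=P(\Sigma_n)$. These groups are finitely generated and their union is $P$.

\begin{lemma}\label{finite}
Let $\phi\in\Aut(P)$. For each $n\geq 2$ there are a holed sphere $\Sigma_n^\phi$ and a homeomorphism $f_n:\Sigma_n\to\Sigma_n^\phi$, such that $\phi$ restricts to the isomorphism $P_n'\to P(\Sigma_n^\phi)'$ induced by $f_n$.
\end{lemma}

\begin{proof}
We first show that $P_n$ is its own double centralizer in $P$. Any curve $c\subset D_w$, with $|w|=n$, is the outer boundary of a pair of pants. If $a,b$ are the other boundary curves, then $T_cT_a^{-1}T_b^{-1}$ lies in $P$ and centralizes $P_n$. A pure class commuting with this element fixes $c$. So an element of the double centralizer fixes all curves in these discs $D_w$, and hence belongs to $P_n$.

Thus $H=\phi(P_n)$ is its own double centralizer. It lies in some $P_m$. Cut $\Sigma_m$ along a maximal family of disjoint curves fixed by $H$. The image of $H$ in $\PMod(Y)$, for each piece $Y$, fixes no essential curve. Call $Y$ {\em large} if this image is not cyclic.

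Let $Y$ be large, and let $z\in P$ centralize $H$. The piece $Y$ is a pseudo-Anosov component of some element of $H$. The class $z$ permutes the pseudo-Anosov components of this element, and it is pure, so it preserves $Y$. Its image in $\PMod(Y)$ centralizes that of $H$, and is therefore trivial. Hence $z$ commutes with $P(Y)$. We conclude that $P(Y)\subset H$.

Consequently $H$ maps onto the product of the groups $\PMod(Y)$ over the large pieces. The kernel is central. Indeed, its elements act on large pieces by boundary twists, and on any other piece $H$ acts through a central extension of a cyclic group, which is abelian. The product is thus the quotient of $H$ by its center, and so it is isomorphic to $\PMod(\Sigma_n)$.

In a product of two nontrivial torsion-free groups, every centralizer contains $\Z^2$. Hence there is exactly one large piece $\Sigma_n^\phi$, and $H'=P(\Sigma_n^\phi)'$. By comparing abelianizations, $\Sigma_n^\phi$ and $\Sigma_n$ have the same number of boundary components, which is at least five. Korkmaz's theorem provides a homeomorphism $f_n$ inducing the isomorphism $\PMod(\Sigma_n)\to\PMod(\Sigma_n^\phi)$ given by $\phi$. Passing to commutator subgroups ends the proof.
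\end{proof}

\subsection{Passing to the limit}\label{extension}

\begin{proposition}\label{geometric}
The group $\Aut(BV)$ is the normalizer of $BV$ in $\Mod(\R^2)$.
\end{proposition}

\begin{proof}
A class centralizing $P'$ preserves each $\Sigma_n$, since $P_n'$ has elements which are pseudo-Anosov on $\Sigma_n$. It centralizes $\PMod(\Sigma_n)'$, so it fixes all curves and is trivial.

Let $\phi\in\Aut(BV)$, and apply Lemma \ref{finite} to its restriction to $P$. For $m>n$, the maps $f_m$ and $f_n$ induce the same homomorphism on $P_n'$. Considering a pseudo-Anosov element again, we find that $f_m(\Sigma_n)$ is isotopic to $\Sigma_n^\phi$. Then $f_n^{-1}f_m$ centralizes $\PMod(\Sigma_n)'$, so $f_m$ and $f_n$ agree on the essential curves of $\Sigma_n$.

The $f_n$ thus define an injective map on the essential curves of $\R^2-C$, which preserves intersection numbers. It is onto. Indeed, an element of $P_m'$ which is pseudo-Anosov on $\Sigma_m$ lies in some $\phi(P_n')$, and then $\Sigma_m\subset\Sigma_n^\phi$.

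Every automorphism of the curve graph of an orientable surface of infinite type without boundary is induced by a homeomorphism \cite{BDR,HMV1}. We obtain $f\in\Mod(\R^2)$ whose restriction to each $\Sigma_n$ is isotopic to $f_n$. So $\phi$ is the conjugation by $f$ on $P'$. As $P'$ is normal, the element $b^{-1}f^{-1}\phi(b)f$ centralizes $P'$ for every $b\in BV$. Hence $\phi(b)=fbf^{-1}$. Uniqueness of $f$ follows from the first paragraph.
\end{proof}

\subsection{Proof of Theorem \ref{mainB}}
Let $N(S)$ be the group of orientation preserving classes which normalize $\B(S)$. By (A), restriction to $C$ gives a homomorphism $N(S)/\B(S)\to\Out(V)$. It is onto by Proposition \ref{lift}. Its kernel consists of the pure elements of $N(S)$ modulo $\Mod_c(S)$. Lemmas \ref{infinity} and \ref{pure} and Proposition \ref{presentation} then give an exact sequence
\[1\to\Tw\to N(S)/\B(S)\to\Out(V)\to1,\]
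together with the presentation of $\Tw$.

The group $\B(S)$ is generated by $\Mod_c(S)$ and the image of $\B(D)$. So there is a map $N(D)/\B(D)\to N(S)/\B(S)$, which is an isomorphism by the five lemma. Complex conjugation on $D$ extends to an involution of $S_g$. This involution fixes $C$ pointwise, reverses the orientation and normalizes $\B_g$. By (B) we obtain the sequence in the statement, and
\[\Out(\B_g)\cong\big(N(D)/\B(D)\big)\rtimes\Z/2\Z\]
does not depend on $g$.

To see that the sequence does not split, we use a classical reversible cellular automaton (see \cite{AP}). Call $p\ge2$ a {\em site} of $x\in C$ if $x_{p-1}=0$, $x_{p+1}=1$ and $x_{p+2}=0$. Let $h$ change the letter at every site. Two sites of one sequence are at distance at least three. Hence $h$ neither destroys nor creates sites, and it is an involution. It is given by the same local rule at all positions $p\geq 2$, so it normalizes $V$.

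A splitting would provide $f\in N(D)$ inducing $h$, with $f^2\in\Pi_c$. Then $\theta_{f^2}$ would be constant on the pairs close to $1^\infty$. Now $h$ exchanges $x=1^n0010\,1^\infty$ and $y=1^n0110\,1^\infty$. So $\theta_f(x,y)\in\frac12+\Z$, and $\theta_{f^2}(x,y)=2\theta_f(x,y)$ is odd. On the other hand, $h$ fixes $1^\infty$ and $1^n0\,1^\infty$, so $\theta_{f^2}$ is even on this pair. For large $n$ this is a contradiction. \qed

\subsection{Proof of Theorem \ref{mainBV}}
The first assertion is Proposition \ref{geometric}. The map $\Out(BV)\to\Out(V)\times\Z/2\Z$ is onto by Proposition \ref{lift} and Lemma \ref{balanced}, since complex conjugation changes the sign of framings. It has no section, by the argument just given. Its kernel is the group of pure balanced elements of $N(\R^2)$ modulo $P$.

For $f\in\Pi$ with $f\equiv s(f)$, put $r(f)=\fr(s(f)^{-1}f)\in C(C,\Z)$. If $x,y\in C$ are close to $\xi\in C$, then (\ref{cocycle}) gives
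\[r(f)(L_i\xi)=\theta_f(L_ix,L_iy)-\theta_f(x,y).\]
So $r$ is a homomorphism, and $f$ is balanced if and only if $r(f)=0$. For $a\in\Pi_c$ we have
\[r(a)=\fr(a)-\fr(a)\circ\sigma.\]
Thus $r$ descends to $K=\Tw$. It sends $\tau_c$ to the class of $\fr(T_c)$, so it induces the map $\rot$.

The framings of the twists $T_{\partial D_w}$ generate $C(C,\Z)$. Hence an element of $\Tw$ has a balanced representative exactly when it lies in $\Tw_0$. An element $a\in\Pi_c$ is balanced exactly when $\fr(a)$ is shift invariant, and hence constant. This means that $a$ represents an element of $P$. The kernel is therefore $\Tw_0$.

Finally, consider the system $\U=\{D_1,D_{01},\ldots,D_{0^{n-1}1},D_{0^n}\}$. It satisfies $s\U\le\U$, and the part of its layer in $D_1$ is a disc with $n+1$ holes. The classes supported there with zero framing form a pure braid group on $n+1$ strands. Since $r(\widehat a)=\fr(a)$, the map $a\mapsto\widehat a$ sends this group to $\Tw_0$. Its kernel is central, by section \ref{link}. The pure braid group on $n$ strands meets the center trivially, so it embeds in $\Tw_0$. \qed

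\end{document}
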